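\documentclass[10pt,twoside]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{exam}[theo]{Example}

\newcommand{\QP}{\mathbb{Q}_p}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\FPB}{\overline{\mathbb{F}}_p}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\mfd}{\mathfrak{D}}
\newcommand{\mfm}{\mathfrak{M}}
\newcommand{\mcm}{\mathcal{M}}
\newcommand{\mcf}{\mathcal{F}}
\newcommand{\Lo}{\mathfrak{L}_1}
\newcommand{\Lt}{\mathfrak{L}_2}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Mat}{\mathrm{M}}
\newcommand{\tH}{\mathrm{t}_H}
\newcommand{\tN}{\mathrm{t}_N}
\newcommand{\Vst}{\mathrm{V}^*_{\mathrm{st}}}
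\newcommand{\Tst}{\mathrm{T}^*_{\mathrm{st}}}
\newcommand{\TT}{\mathrm{T}^*}
\newcommand{\tp}{{}^{\mathsf T}\!}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Reduction modulo $p$ in Hodge--Tate weights $(0,1,2)$]{Reduction modulo $p$ of semi-stable representations with Hodge--Tate weights $(0,1,2)$: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a prime $p>3$, Park found Galois stable lattices in the irreducible semi-stable non-crystalline representations of $G_{\QP}$ with Hodge--Tate weights $(0,1,2)$ and determined when their reductions are absolutely irreducible. We give a short proof of his results. One formula produces all the strongly divisible modules. The reduction is absolutely irreducible exactly when a certain endomorphism of the filtered $(\phi,N)$-module has no eigenvalue of valuation zero.
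\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fix a prime $p>3$ and a finite extension $E$ of $\QP$. Consider a three-dimensional irreducible $E$-representation $V$ of $G_{\QP}$ which is semi-stable but not crystalline, with Hodge--Tate weights $(0,1,2)$. Park \cite{Park} constructed a strongly divisible module for every such $V$, computed the associated Breuil module, and decided when the reduction $\bar\rho$ of $V$ is absolutely irreducible. We reprove these three results, in a form that needs no coordinates.

Let $D$ be the filtered $(\phi,N)$-module of $V$. It has a unique endomorphism $n$ with kernel $\Fil^1D$ and image $\Fil^2D$ such that $nNn=pn$. Put
\[
X=p^{-2}\phi\,(n-p),\qquad a=\tr X,\qquad b=\tr X^{-1}.
\]
We show that $\bar\rho$ is absolutely irreducible if and only if no eigenvalue of $X$ is a unit, that is, if and only if $v_p(a)\neq v_p(b)$ and one of these valuations is negative. In that case
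\[
\bar\rho|_{I_{\QP}}\simeq
\begin{cases}
\omega_3^{p+2}\oplus\omega_3^{p^2+2p}\oplus\omega_3^{1+2p^2}&\text{if }v_p(a)<v_p(b),\\
\omega_3^{2p+1}\oplus\omega_3^{2p^2+p}\oplus\omega_3^{2+p^2}&\text{if }v_p(b)<v_p(a).
\end{cases}
\]
Theorem~\ref{main} is the full statement. Computing the two traces in Park's coordinates gives his inequalities (Corollary~\ref{coordinates}).

The proof in \cite{Park} starts from a classification of the filtered modules, arranges them in two families, and cuts each family into three regions. Six lattices are then verified and reduced one at a time. Four of them involve limits of recursive sequences, each with its own convergence proof. Here there is a single verification (Proposition~\ref{key}). It turns a polynomial matrix with suitable integrality properties into a strongly divisible module, and gives the Breuil module at the same time. The matrix is easy to find. If $X$ has integral eigenvalues, it is $u-p+n$. Otherwise it is built from an eigenvector of $X$, after passing to the dual if necessary. No result of \cite{Park} is used.

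Several ingredients have precedents. Breuil \cite{Br99} constructs strongly divisible modules by an iterative process, and our matrix $Y$ can be viewed as one step of such an iteration. Correcting a constant basis by functions of $(u-p)^p/p$ goes back to Breuil--M\'ezard \cite{BM}, and is done in \cite{Park}. Han--Park \cite{HP} systematize this in rank two, where they reduce the construction to explicit equations and inequalities. Bergdall--Levin--Liu \cite{BLL} compute semi-stable reductions by a descent to Kisin modules. Approximating the monodromy condition by a polynomial one is central to Le--Le Hung--Levin--Morra \cite{LLHLM}. Describing a lattice by a nilpotent matrix is the idea of Lusztig's embedding of the nilpotent cone in the affine Grassmannian \cite{Lus}. What we add is the operator $X$, together with the closed formula and the argument for $N$-stability in Proposition~\ref{key}.

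The rest of this section recalls the theory we need and fixes notation. Section~\ref{sec-Breuil} describes the Breuil modules that will occur. Section~\ref{sec-filtered} introduces $n$ and $X$. The lattices are constructed in Section~\ref{sec-lattices}, and their reductions are listed in Section~\ref{sec-reduction}.

\subsection{Background from $p$-adic Hodge theory}
Write $\OO$, $\mm$ and $\FF$ for the ring of integers of $E$, its maximal ideal and its residue field. Normalize the valuation by $v_p(p)=1$.

\subsubsection{Filtered $(\phi,N)$-modules}
These are finite-dimensional filtered $E$-vector spaces $D$ with an automorphism $\phi$ and an endomorphism $N$ satisfying $N\phi=p\phi N$. Let $\tN(D)=v_p(\det\phi)$, and let $\tH(D)$ be the sum of the jumps of the filtration. A submodule is a subspace stable under $\phi$ and $N$. One calls $D$ admissible if $\tH\le\tN$ on every submodule, with equality on $D$. The functor $\Vst$ is an anti-equivalence from admissible modules to semi-stable representations \cite{CF}. In particular, $\Vst(D)$ is irreducible if and only if $\tH<\tN$ on every proper nonzero submodule, and we then call $D$ irreducible. By the Hodge--Tate weights of $\Vst(D)$ we mean the jumps of $D$, so the cyclotomic character has weight $1$.

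\subsubsection{Strongly divisible modules}
Put $t=u-p$. Let $S$ be the $p$-adic completion of $\OO[t^i/i!]_{i\ge0}$, and let $S_E=S[1/p]$. The ring $S$ is local. It is filtered by the closed ideals $\Fil^jS$ generated by the $t^i/i!$ with $i\ge j$. It carries the $\OO$-linear Frobenius $\sigma$ with $\sigma(u)=u^p$, and the derivation $\partial=-u\,d/du$. The element $\sigma(t)/p$ is a unit, and $\sigma(\Fil^2S)\subset p^2S$.

Let $D$ be admissible with weights in $[0,2]$. Following \cite{Br97}, equip $\mfd=S_E\otimes_ED$ with $\varphi=\sigma\otimes\phi$, with $\nabla=\partial\otimes1+1\otimes N$, and with
\[
\Fil^2\mfd=\{x\in\mfd : x|_{u=p}\in\Fil^2D,\ (\nabla x)|_{u=p}\in\Fil^1D\}.
\]
Let $\mfm$ be the $S$-span of an $S_E$-basis of $\mfd$, and put $\Fil^2\mfm=\mfm\cap\Fil^2\mfd$. One calls $\mfm$ strongly divisible if it is stable under $\varphi$ and $\nabla$, and if $p^{-2}\varphi(\Fil^2\mfm)$ lies in $\mfm$ and generates it. Since $2\le p-2$, such an $\mfm$ gives a Galois stable $\OO$-lattice $\Tst(\mfm)$ in $\Vst(D)$; see \cite{Br99,Liu} and, for coefficients, \cite[\S3]{EGH}.

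\subsubsection{Breuil modules}
Let $\mcf=S/(\mm,\Fil^pS)=\FF[u]/u^p$. The Breuil module of $\mfm$ is $\mcm=\mcf\otimes_S\mfm$, together with the image $\mcm_2$ of $\Fil^2\mfm$ and the maps $\varphi_2:\mcm_2\to\mcm$ and $N:\mcm\to\mcm$ induced by $p^{-2}\varphi$ and $\nabla$. There is a contravariant functor $\TT$ from Breuil modules to $\FF$-representations of $G_{\QP}$ such that $\TT(\mcm)\simeq\Tst(\mfm)\otimes_\OO\FF$; see \cite[\S3.2]{EGH}.

\subsection{Notation}
A bar denotes reduction modulo $\mm$. We write $I_{\QP}$ for the inertia group, $\omega_h$ for a fundamental character of level $h$, and $\omega=\omega_1$. Restrictions to $I_{\QP}$ are described after extending scalars to $\FPB$. Matrices act on columns, their rows and columns are numbered from $0$, and $\tp A$ is the transpose of $A$. For a polynomial matrix $B$ we write $B(s)$ for its value at $u=s$, and $B'$ for $dB/du$.

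\section{Breuil modules of Fontaine--Laffaille type}\label{sec-Breuil}

\begin{exam}
For $k=(k_0,\dots,k_{h-1})\in\{0,1,2\}^h$ and $\Gamma\in\GL_h(\FF)$, the Breuil module $\mcm(k,\Gamma)$ is given by the following data:
\begin{itemize}
\item $\mcm$ is free over $\mcf$ with basis $E_0,\dots,E_{h-1}$;
\item $\mcm_2$ is generated by the elements $u^{2-k_j}E_j$;
\item $\varphi_2(u^{2-k_j}E_j)=\sum_i\Gamma_{ij}E_i$ and $N(E_j)=0$.
\end{itemize}
\end{exam}

Let $M$ be the Fontaine--Laffaille module over $\FF$ with basis $(E_j)$, in which $E_j$ has filtration degree $k_j$ and $\varphi^{k_j}(E_j)=(-1)^{k_j}\sum_i\Gamma_{ij}E_i$. Then $\mcm(k,\Gamma)$ is the Breuil module attached to $M$, and $\TT(\mcm(k,\Gamma))$ is the contravariant Fontaine--Laffaille representation of $M$ \cite[\S\S2.4, 3.2]{Br98}. We use the following facts from \cite[\S\S3, 5]{FL}.
\begin{itemize}
\item The Fontaine--Laffaille functor is exact and preserves dimensions. Restriction to $I_{\QP}$ corresponds to replacing $M$ by $\FPB\otimes_{\FF_p}M$.
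\item Consider the object over $\FPB$ with basis $(x_j)_{j\in\mathbb Z/h}$, pairwise distinct degrees $k_j$, and $\varphi^{k_j}(x_j)=x_{j+1}$. Its representation is an $\FF_{p^h}$-line on which $I_{\QP}$ acts through a conjugate of $\omega_h^{\mu}$, where $\mu=k_0p^{h-1}+\dots+k_{h-2}p+k_{h-1}$.
\end{itemize}
Recall also that a bijective semilinear operator on a finite-dimensional $\FPB$-vector space, relative to a positive power of Frobenius, has a basis of fixed vectors.

\subsection{Simple modules}

\begin{lemm}\label{simple}
Suppose that the $k_j$ are distinct and that $\Gamma E_j\in\FF^\times E_{j+1}$ for all $j\in\mathbb Z/h$. Then $\TT(\mcm(k,\Gamma))$ is absolutely irreducible, with restriction $\bigoplus_{j=0}^{h-1}\omega_h^{p^j\mu}$ to $I_{\QP}$.
\end{lemm}

\begin{proof}
The composite of the $h$ divided Frobenius maps has a basis of fixed vectors on $\FPB\otimes_{\FF_p}\FF E_0$. So $\FPB\otimes_{\FF_p}M$ is a sum of copies of the object above, and inertia acts through the characters $\omega_h^{p^j\mu}$. These $h$ characters are distinct, because the base $p$ digits of $\mu$ are distinct. Frobenius permutes them transitively, and the representation has dimension $h$. Both claims follow.
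\end{proof}

\subsection{Non-simple modules}

\begin{lemm}\label{nonsimple}
\leavevmode
\begin{enumerate}
\item If $k=(1,1,1)$, then $\TT(\mcm(k,\Gamma))$ is an unramified representation twisted by $\omega$.
\item If $k=(0,1,2)$ and
$\Gamma=\left(\begin{smallmatrix}0&0&1\\ *&\beta&0\\ *&\gamma&0\end{smallmatrix}\right)$
with $\beta\ne0$, then $\TT(\mcm(k,\Gamma))$ is reducible. Its semisimplification restricts to $\omega\oplus\omega_2^2\oplus\omega_2^{2p}$ on $I_{\QP}$.
\end{enumerate}
\end{lemm}

\begin{proof}
In (1), a basis fixed by $\varphi^1$ splits $\FPB\otimes_{\FF_p}M$ into objects of rank one and degree $1$. In (2), the vector $\beta E_1+\gamma E_2$ spans a subobject of $M$ of degree $1$. The quotient has basis $E_0,E_2$, of degrees $0,2$, and the divided Frobenius maps exchange the two lines. Apply Lemma~\ref{simple} to the subobject and to the quotient.
\end{proof}

\section{Filtered $(\phi,N)$-modules with Hodge--Tate weights $(0,1,2)$}\label{sec-filtered}

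From now on $D$ is admissible of dimension $3$ with weights $(0,1,2)$. We work under the following assumption.
\begin{description}
\item[H] $N$ has rank one, and the eigenvalue $\lambda$ of $\phi$ on $\im N$ satisfies $0<v_p(\lambda)<1$.
\end{description}
When $N$ has rank one, it identifies $D/\ker N$ with $\im N$, so $\phi$ acts on $D/\ker N$ by $p\lambda$. Hence
\begin{equation}\label{slopes}
\tN(\im N)=v_p(\lambda),\qquad \tN(\ker N)=2-v_p(\lambda).
\end{equation}

\begin{lemm}\label{hyp}
If $D$ is irreducible and $N\neq0$, then $\mathbf H$ holds. If $\mathbf H$ holds, then $N(\Fil^2D)\not\subset\Fil^1D$, and every eigenvalue of $\phi$ has valuation strictly between $0$ and $2$.
\end{lemm}

\begin{proof}
Let $D$ be irreducible. If $N$ had rank two, the eigenvalues of $\phi$ would be $c,pc,p^2c$, with $c$ the eigenvalue on $\ker N$. Then $\tN(D)=3$ would give $\tN(\ker N)=0\le\tH(\ker N)$, a contradiction. So $N$ has rank one. Since $\tH(\im N)\ge0$ and $\tH(\ker N)\ge1$, irreducibility and \eqref{slopes} give $0<v_p(\lambda)<1$.

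Now assume $\mathbf H$. By \eqref{slopes} we have $\tH(\im N)<1$ and $\tH(\ker N)<2$. Thus $\im N\not\subset\Fil^1D$ and $\Fil^2D\not\subset\ker N$, which gives the first claim. The eigenvalues of $\phi$ have valuations $v_p(\lambda)$, $1+v_p(\lambda)$ and $2-2v_p(\lambda)$.
\end{proof}

Assume $\mathbf H$ for the rest of the paper. Choose a generator $z$ of $\Fil^2D$. By the lemma, there is a unique linear form $\ell$ with kernel $\Fil^1D$ and $\ell(Nz)=p$. Define $n(x)=\ell(x)z$. This endomorphism does not depend on $z$, and
\begin{equation}\label{nNn}
n^2=0,\qquad nNn=pn.
\end{equation}
Put $X=p^{-2}\phi(n-p)$. Then $X^{-1}=-(n+p)\phi^{-1}$, and $X=-\phi/p$ on $\Fil^1D$. The characteristic polynomial of $X$ is $T^3-aT^2+\delta bT-\delta$, where $\delta=-p^{-3}\det\phi$ is a unit and
\begin{equation}\label{traces}
a=\tr X=\frac{\ell(\phi z)}{p^2}-\frac{\tr\phi}{p},\qquad
b=\tr X^{-1}=-\ell(\phi^{-1}z)-p\tr\phi^{-1}.
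\end{equation}

The operator $n$ describes the filtration of $\mfd$.

\begin{lemm}\label{fil}
An element $x\in\mfd$ lies in $\Fil^2\mfd$ if and only if $(t-n)x\in\Fil^2S\cdot\mfd$.
\end{lemm}

\begin{proof}
Write $x\equiv x_0+tx_1$ modulo $\Fil^2S\cdot\mfd$, with $x_0,x_1\in D$. Then $x\in\Fil^2\mfd$ means that $x_0\in\im n$ and $n(Nx_0-px_1)=0$. By \eqref{nNn}, this is equivalent to $x_0=nx_1$. On the other hand $(t-n)x\equiv-nx_0+t(x_0-nx_1)$, which also vanishes exactly when $x_0=nx_1$.
\end{proof}

The next lemma handles the degenerate cases of our constructions.

\begin{lemm}\label{degenerate}
Let $W\neq D$ be an $X$-stable subspace containing $z$. If the eigenvalues of $X$ on $D/W$ are integral, then they are units and $D$ is reducible.
\end{lemm}

\begin{proof}
Since $nD\subset W$, the space $W$ is stable under $\phi=p^2X(n-p)^{-1}$, and $\phi=-pX$ on $D/W$. So $\lambda$ is not an eigenvalue of $\phi$ on $D/W$. Hence $\im N\subset W$, and $W$ is a submodule. The weights of $D/W$ are at most $1$, so admissibility gives
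\[
\dim D/W\le\tN(D/W)\le\tH(D/W)\le\dim D/W.
\]
Equality holds throughout, which proves both claims.
\end{proof}

Finally, let $D^\vee$ be the dual space of $D$, with Frobenius $p^2\,\tp\phi^{-1}$, monodromy $-\tp N$, and $\Fil^iD^\vee=(\Fil^{3-i}D)^\perp$. It is a twist of the dual module, so it is admissible. It satisfies $\mathbf H$, with $p/\lambda$ in place of $\lambda$. From the definitions,
\begin{equation}\label{dual}
n^\vee=-\tp n,\qquad X^\vee=\tp X^{-1},\qquad (a^\vee,b^\vee,\delta^\vee)=(b,a,\delta^{-1}).
\end{equation}

\section{Galois stable lattices}\label{sec-lattices}

\subsection{Strongly divisible modules: the general construction}
Once a basis of $D$ is chosen, we regard $\phi$, $N$, $n$ and $X$ as matrices and identify $\mfd$ with $S_E^3$. Thus $\varphi(x)=\phi\,\sigma(x)$ and $\nabla x=Nx+\partial x$.

\begin{defi}
A \emph{frame of type} $k\in\{0,1,2\}^3$ consists of a basis of $D$ and a matrix $U\in\GL_3(E[u])$ such that
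\begin{itemize}
\item $A=U^{-1}(t-n)$ and $B=(t+n)U$ have entries in $\OO[u]$;
\item $\bar A=\diag(u^{k_j})$ and $\bar B=\diag(u^{2-k_j})$;
\item $G=XU(0)$ lies in $\GL_3(\OO)$.
\end{itemize}
\end{defi}

For any frame we have
\begin{equation}\label{frame}
AB=BA=t^2,\qquad G=p^{-2}\phi B(0),\qquad \phi=GA(0).
\end{equation}
In particular, the matrix $\phi$ is integral.

Let $w=u^p-p^p(1+t)$. This is $u^p$ minus its first-order Taylor polynomial at $u=p$, so $t^2$ divides $w$. Moreover $u^p/p\equiv t^p/p$ modulo $pS$, so $u^p/p$ lies in $S$ and maps to $0$ in $\mcf$. Since $\partial w=-pu^p+p^pu$, we obtain the following.
\begin{itemize}
\item $w\equiv u^p$ and $\sigma(w)\equiv0$ modulo $p^pS$.
\item $w/p$ and $\partial(w)/p^2$ lie in $S$ and map to $0$ in $\mcf$.
\end{itemize}
Therefore $(w-p)/p$ is a unit of $S$, and
\begin{equation}\label{inverse}
B(w)^{-1}=(w-p)^{-2}A(w)\in p^{-2}\Mat_3(S).
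\end{equation}

\begin{prop}\label{key}
Given a frame of type $k$, put
\[
Y=p^{-2}\phi\,B(w)\,G^{-1}\in\GL_3(S_E).
\]
Then $\mfm=YS^3$ is a strongly divisible module in $\mfd$, and its Breuil module is $\mcm(k,\bar G)$.
\end{prop}

\begin{proof}
\emph{The filtration.} By Lemma~\ref{fil}, $x\in\Fil^2\mfd$ if and only if $Ax\in\Fil^2S\cdot\mfd$. For $x\in\OO[u]^3$ this says that $Ax\in t^2\OO[u]^3$, because $t^2$ is monic. Equivalently, $x\in B\,\OO[u]^3$. As $S=\OO[u]+\Fil^2S$, we get $S^3\cap\Fil^2\mfd=BS^3+\Fil^2S\cdot S^3$. Now $Y\equiv1$ modulo $t^2$, by \eqref{frame} and because $t^2$ divides $w$. So $Yx\in\Fil^2\mfd$ if and only if $x\in\Fil^2\mfd$, and
\begin{equation}\label{filM}
\Fil^2\mfm=YBS^3+\Fil^2S\cdot\mfm.
\end{equation}

\emph{The Frobenius.} For $x\in S^3$ we have
\[
p^{-2}\varphi(YBx)=YC\sigma(x),\qquad\text{where }C=G\,B(w)^{-1}\sigma(Y)B(u^p).
\]
Since $\sigma(w)\in p^pS$, the matrix $\sigma(Y)=p^{-2}\phi B(\sigma w)G^{-1}$ is congruent to $1$ modulo $p^{p-2}$. Also $B(u^p)\equiv B(w)$ modulo $p^p$. By \eqref{inverse},
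\begin{equation}\label{CG}
C\equiv G\pmod{p^{p-4}\Mat_3(S)}.
\end{equation}
As $p\ge5$, it follows that $C\in\GL_3(S)$. Thus $p^{-2}\varphi(YBS^3)$ lies in $\mfm$ and generates it. We have $t^2\mfm\subset YBS^3$, and $\sigma(t)/p$ is a unit, so $\varphi(\mfm)\subset\mfm$. Consequently $\varphi(\Fil^2S\cdot\mfm)\subset p^2\mfm$ as well.

\emph{The monodromy.} Write $N=\kappa\,ym$ with $\kappa\in E$, where the column $y$ and the row $m$ are integral and nonzero modulo $\mm$. Then $\phi y=\lambda y$ and $m\phi=p\lambda m$. By \eqref{frame},
\[
A(0)y=\lambda\,G^{-1}y,\qquad mB(0)=(p/\lambda)\,mG.
\]
For $s\in pS$ we have $A(s)\equiv A(0)$ and $B(s)\equiv B(0)$ modulo $p$. Both $\lambda$ and $p/\lambda$ lie in $\mm$, so
\begin{equation}\label{ANB}
A(s)NB(s)=p\kappa P_s,\qquad P_s\in\Mat_3(S),\qquad P_s\equiv G^{-1}ymG\not\equiv0\pmod{\mm}.
\end{equation}
At $s=p$, the relations \eqref{nNn} give
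\[
A(p)NB(p)=-p\,U(p)^{-1}nU(p)=p\,A(p)B'(p).
\]
The matrix $\bar A\bar B'=\diag((2-k_j)u)$ vanishes at $u=0$. Hence $\kappa P_p=A(p)B'(p)$ is integral and zero modulo $\mm$, and so $\kappa\in\mm$.

Now $\nabla(Yx)=Y(\mathcal Nx+\partial x)$ with $\mathcal N=Y^{-1}(NY+\partial Y)$. Using $\phi^{-1}N\phi=pN$, \eqref{inverse} and \eqref{ANB}, we find
\[
\mathcal N=\frac{p^2}{(w-p)^2}\;G\Big(\kappa P_w+\frac{\partial w}{p^2}A(w)B'(w)\Big)G^{-1}.
\]
This matrix has entries in $S$, and they map to $0$ in $\mcf$. So $\mfm$ is stable under $\nabla$, and is strongly divisible.

Let $E_0,E_1,E_2\in\mcm$ be the images of the columns of $Y$. We have just seen that $N(E_j)=0$. By \eqref{filM}, the elements $u^{2-k_j}E_j$ generate $\mcm_2$. By \eqref{CG}, $\varphi_2$ is given on them by $\bar G$.
\end{proof}

It remains to find a frame. At least one of the next three propositions applies to any $D$ satisfying $\mathbf H$.

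\subsection{Frames: the first case}

\begin{prop}\label{first}
If $a,b\in\OO$, then $D$ has a frame of type $(1,1,1)$ with $U=1$ and $G=X$. If $D$ is irreducible, one can take the basis $X^{-1}z,\,z,\,Xz$.
\end{prop}

\begin{proof}
The characteristic polynomial of $X$ is integral, and its constant term is a unit. So the ring $\OO[X]$ is spanned over $\OO$ by $X^{-1}$, $1$ and $X$. By \eqref{traces},
\[
\ell(X^{-1}z)=pb+p^2\tr\phi^{-1},\qquad \ell(z)=0,\qquad \ell(Xz)=-pa-\tr\phi.
\]
All three lie in $\mm$ by Lemma~\ref{hyp}. Let $L=\OO[X]z+L'$, where $L'$ is an $X$-stable lattice so small that $\ell(L')\subset\mm$. Then $XL=L$ and $nL\subset\mm z\subset\mm L$. Hence any basis of $L$, with $U=1$, is a frame of type $(1,1,1)$. If $D$ is irreducible, then $E[X]z=D$ by Lemma~\ref{degenerate}, and $L'$ can be omitted.
\end{proof}

\subsection{Frames: the second case}

\begin{prop}\label{second}
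Suppose that $v_p(a)<0$ and $v_p(a)\le v_p(b)$. Then $D$ has a frame of type $(0,1,2)$ for which, with $\bar\beta=\overline{\delta b/a}$,
\[
\bar G=\begin{pmatrix}0&0&1\\1&\bar\beta&0\\0&\bar\delta&0\end{pmatrix}
\qquad\text{or}\qquad
\bar G=\begin{pmatrix}0&0&1\\0&\bar\beta&0\\-\bar\delta/\bar\beta&0&0\end{pmatrix}.
\]
The second form is needed only when $D$ is reducible and $v_p(a)=v_p(b)$.
\end{prop}

\begin{proof}
The Newton polygon of $T^3-aT^2+\delta bT-\delta$ shows that $X$ has a simple eigenvalue $\theta\in E$ of valuation $v_p(a)$, and that the other two eigenvalues are integral. Put $d=\theta^{-1}\in\mm$ and $\beta=a-\theta\in\OO$. The relation $\delta b=\theta\beta+\delta d$ gives $\beta\equiv\delta b/a$ modulo $\mm$.

Let $f_0$ be an eigenvector of $X$ for $\theta$. We claim that $f_0\notin\Fil^1D$. Otherwise $\phi f_0=-p\theta f_0$. Since $v_p(p\theta)<1$, this eigenvalue is not $p\lambda$, so $Nf_0=0$. Then $Ef_0$ is a submodule with $\tN<1\le\tH$, contrary to admissibility.

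Hence $f_2=d\,nf_0$ spans $\Fil^2D$. Write $\phi f_0=sf_0+g$ with $g\in\Fil^1D$. If $g\notin\Fil^2D$, take $f_1=g$. Otherwise take any $f_1\in\Fil^1D\setminus\Fil^2D$. In the basis $f_0,f_1,f_2$, put
\[
U=\begin{pmatrix}t&0&d\\0&1&0\\-\theta&0&0\end{pmatrix}.
\]
Then $\det U=1$. Since $nf_0=\theta f_2$ and $nf_1=nf_2=0$, we get
\[
B=\begin{pmatrix}t^2&0&dt\\0&t&0\\0&0&1\end{pmatrix},\qquad
A=\begin{pmatrix}1&0&-dt\\0&t&0\\0&0&t^2\end{pmatrix}.
\]
These matrices are integral and have the required reductions, so only $G$ remains. Its columns are $\phi f_0$, $Xf_1$ and $X(df_0)=f_0$. Thus
\[
G=\begin{pmatrix}s&\alpha&1\\g_1&\beta_1&0\\g_2&\gamma&0\end{pmatrix},\qquad
\phi=GA(0)=\begin{pmatrix}s&-p\alpha&pds+p^2\\g_1&-p\beta_1&pdg_1\\g_2&-p\gamma&pdg_2\end{pmatrix}
\]
for some $\alpha,\beta_1,\gamma\in E$, where $g=g_1f_1+g_2f_2$. Using $Xf_2=-\phi f_2/p$, the three quantities $\det G=\delta$, $\tr X$ and $\tr\phi$ give
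\[
g_1\gamma-g_2\beta_1=\delta,\qquad \beta_1-dg_2=\beta,\qquad s=\tr\phi+p\beta.
\]
In particular $s\in\mm$.

Suppose that $f_1=g$, so that $(g_1,g_2)=(1,0)$. Then $\gamma=\delta$ and $\beta_1=\beta$. The sum of the principal $2\times2$ minors of $\phi$ is $p(\alpha-s\beta+pd\delta)$. It also equals $\det\phi\cdot\tr\phi^{-1}$, which has valuation greater than $1$ by Lemma~\ref{hyp}. So $\alpha\in\mm$, and $G$ is integral with reduction of the first form.

Suppose instead that $g_1=0$. Then $W=Ef_0+Ef_2$ is stable under $X$. The eigenvalue of $X$ on $D/W$ is $\beta_1$, which is integral because $\theta$ occurs on $W$. By Lemma~\ref{degenerate}, $\beta_1$ is a unit and $D$ is reducible. Hence $g_2=-\delta/\beta_1$ is a unit, and $\beta\equiv\beta_1$ modulo $\mm$. In particular $v_p(a)=v_p(b)$. Replacing $f_1$ by $p^jf_1$ multiplies $\alpha$ and $\gamma$ by $p^j$ and leaves the other entries of $G$ unchanged. For large $j$, the matrix $G$ is integral with reduction of the second form.
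\end{proof}

\subsection{Frames: the third case}

\begin{prop}\label{third}
Suppose that $v_p(b)<0$ and $v_p(b)\le v_p(a)$. Then $D$ has a frame of type $(2,1,0)$, for which $\bar G$ is the inverse transpose of the matrix given by Proposition~\ref{second} for $D^\vee$.
\end{prop}

\begin{proof}
By \eqref{dual}, Proposition~\ref{second} gives a frame of $D^\vee$, with matrices $U^\vee,A^\vee,B^\vee,G^\vee$. Take the dual basis of $D$ and $U=\tp(U^\vee)^{-1}$. By \eqref{dual} again, $A=\tp B^\vee$, $B=\tp A^\vee$ and $G=\tp(G^\vee)^{-1}$.
\end{proof}

\section{Reduction modulo $p$}\label{sec-reduction}

\subsection{Breuil modules and their representations}
Proposition~\ref{key} turns each frame above into a strongly divisible module with Breuil module $\mcm(k,\bar G)$. For irreducible $D$ the result is as follows.

\medskip
\noindent\textbf{(a):} if $a,b\in\OO$, then $k=(1,1,1)$ and
$\bar G=\begin{pmatrix}0&0&\bar\delta\\1&0&-\bar\delta\bar b\\0&1&\bar a\end{pmatrix}$.

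\medskip
\noindent\textbf{(b):} if $v_p(a)<0$ and $v_p(a)\le v_p(b)$, then $k=(0,1,2)$ and
$\bar G=\begin{pmatrix}0&0&1\\1&\overline{\delta b/a}&0\\0&\bar\delta&0\end{pmatrix}$.

\medskip
\noindent\textbf{(c):} if $v_p(b)<0$ and $v_p(b)\le v_p(a)$, then $k=(2,1,0)$ and
$\bar G=\begin{pmatrix}0&0&1\\1&0&0\\-\overline{a/b}&\bar\delta&0\end{pmatrix}$.

\medskip
\noindent The matrices in (b) and (c) are also valid without assuming irreducibility, provided that $v_p(a)\ne v_p(b)$.

\begin{theo}\label{main}
Let $D$ satisfy $\mathbf H$; this holds whenever $\Vst(D)$ is irreducible and non-crystalline. Then Propositions~\ref{key}--\ref{third} give a strongly divisible module in $\mfd$ together with its Breuil module. The reduction $\bar\rho$ of the corresponding lattice in $\Vst(D)$ is as follows.
\begin{enumerate}
\item If $v_p(a)\ge0$ and $v_p(b)\ge0$, then $\bar\rho\otimes\omega^{-1}$ is unramified.
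\item If $v_p(a)=v_p(b)<0$, then $\bar\rho$ is reducible and $\bar\rho^{\mathrm{ss}}|_{I_{\QP}}\simeq\omega\oplus\omega_2^2\oplus\omega_2^{2p}$.
\item If $v_p(a)<\min\{0,v_p(b)\}$, then $\bar\rho|_{I_{\QP}}\simeq\omega_3^{p+2}\oplus\omega_3^{p^2+2p}\oplus\omega_3^{1+2p^2}$.
\item If $v_p(b)<\min\{0,v_p(a)\}$, then $\bar\rho|_{I_{\QP}}\simeq\omega_3^{2p+1}\oplus\omega_3^{2p^2+p}\oplus\omega_3^{2+p^2}$.
\end{enumerate}
The representation $\bar\rho$ is absolutely irreducible exactly in cases (3) and (4), that is, exactly when no eigenvalue of $X$ is a unit.
\end{theo}

\begin{proof}
The claim about $\mathbf H$ is Lemma~\ref{hyp}. Cases (1) and (2) follow from Lemma~\ref{nonsimple}, applied to the frames of Propositions~\ref{first} and~\ref{second}. An unramified representation of dimension $3$ is never absolutely irreducible. In cases (3) and (4), the matrices in (b) and (c) permute the coordinate lines cyclically. So Lemma~\ref{simple} applies, with $\mu=p+2$ and $\mu=2p^2+p$ respectively. Finally, the Newton polygon of $T^3-aT^2+\delta bT-\delta$ shows that $X$ has $3$, $1$, $0$ and $0$ unit eigenvalues in the four cases.
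\end{proof}

A representation with absolutely irreducible reduction is itself irreducible. So the two types in (3) and (4) are the only possibilities for an absolutely irreducible reduction of a semi-stable non-crystalline representation with weights $(0,1,2)$.

\subsection{The families $D_{[0,\frac12]}$ and $D_{[\frac12,1]}$}
The modules of \cite[\S3]{Park} depend on $\lambda,\eta\in\OO$ with $v_p(\lambda^2\eta)=2$, and on $\Lo,\Lt\in E$. Each has a basis $e_1,e_2,e_3$ with $Ne_1=e_3$, $Ne_2=Ne_3=0$ and $\phi e_3=\lambda e_3$, and has $\Fil^2=Ez$ and $\Fil^1=Ez+Ez'$. The remaining data are in the table. Its last row is the resulting form $\ell$, written in the dual basis.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c}
&D_{[0,\frac12]},\quad 0<v_p(\lambda)\le\frac12&D_{[\frac12,1]},\quad \frac12\le v_p(\lambda)<1\\ \hline
\phi e_1&p\lambda e_1+e_2&p\lambda e_1\\
\phi e_2&\eta e_2&\eta e_2+e_3\\
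z&e_1+\Lo e_3&e_1+\Lo e_2+\Lt e_3\\
z'&e_2+\Lt e_3&e_2\\ \hline
\ell&p(e_3^*-\Lo e_1^*-\Lt e_2^*)&p(e_3^*-\Lt e_1^*)
\end{array}
\]
These modules are admissible. Indeed, a submodule of dimension one lies in $\ker N$ and has $\tN>0$, and one of dimension two contains $e_3$ and has $\tN>1$. So only $Ez'$ and $Ez+Ee_3$, which have $\tH=1$ and $\tH=2$, could violate admissibility. In the first family $Ez+Ee_3$ is not $\phi$-stable, and $Ez'$, if stable, has $\tN=v_p(\eta)\ge1$. In the second family $Ez'$ is not $\phi$-stable, and $Ez+Ee_3$, if stable, has $\tN=1+2v_p(\lambda)\ge2$. Thus both families satisfy $\mathbf H$.

\begin{coro}[{Park \cite[Propositions 6.1 and 6.2]{Park}}]\label{coordinates}
The reduction of $\Vst(D_{[0,\frac12]})$ is absolutely irreducible precisely in the following two cases:
\begin{enumerate}
\item $v_p(\Lt+p\lambda)<v_p(p(\Lo-1))$ and $v_p(\Lt+p\lambda)<v_p(\lambda\eta)$;
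\item $v_p\big((\Lt+p\lambda)-\eta(\Lo-1)\big)>v_p(p(\Lo-1))$ and $v_p(\Lo-1)<1-v_p(\lambda)$.
\end{enumerate}
For $\Vst(D_{[\frac12,1]})$ the two cases are:
\begin{enumerate}
\item $v_p(\lambda(\Lo-\eta))<v_p(p(1-\Lt))$ and $v_p(\Lo-\eta)<1$;
\item $v_p\big(p[(\Lo-\eta)-\lambda(1-\Lt)]\big)>v_p(\lambda\eta(1-\Lt))$ and $v_p(1-\Lt)<v_p(\lambda)$.
\end{enumerate}
\end{coro}

\begin{proof}
For the first family, \eqref{traces} gives
\begin{align*}
a&=\frac{(1-p)\lambda(\Lo-1)}{p}-\frac{\Lt+p\lambda}{p}-\lambda-\frac\eta p,\\
b&=\frac{(1-p)(\Lo-1)}{\lambda}-\frac{\Lt+p\lambda}{\lambda\eta}-\frac{2p}{\lambda}.
\end{align*}
For the second it gives
\begin{align*}
a&=\frac{(1-p)\lambda(\Lt-1)}{p}+\frac{\Lo-\eta}{p}-2\lambda,\\
b&=\frac{(1-p)(\Lt-1)}{\lambda}+\frac{p(\Lo-\eta)}{\lambda\eta}-\frac p\lambda-\frac p\eta.
\end{align*}
To treat the two together, define
\[
\renewcommand{\arraystretch}{1.4}
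\begin{array}{c|ccccc}
&(c,c')&\xi&\zeta&\epsilon&\tau\\ \hline
D_{[0,\frac12]}&(a,b)&(\Lt+p\lambda)/(\lambda\eta)&\lambda(\Lo-1)/p&\lambda\eta/p&p/\lambda^2\\
D_{[\frac12,1]}&(b,a)&(\eta-\Lo)/p&(\Lt-1)/\lambda&p^2/(\lambda\eta)&\lambda^2/p
\end{array}
\]
In both rows $\epsilon\in\mm$ and $\tau\in\OO$, and
\[
c\equiv(1-p)\zeta-\epsilon\xi,\qquad c'\equiv(1-p)\tau\zeta-\xi\pmod{\OO}.
\]
This linear substitution lies in $\GL_2(\OO)$. So $c$ and $c'$ are both integral if and only if $\xi$ and $\zeta$ are. When they are not, the points $[c:c']$ and $[\zeta:\tau\zeta-\xi]$ have the same reduction in $\mathbb P^1(\FF)$. By Theorem~\ref{main}, absolute irreducibility means that we are in this non-integral case and that the reduced point is $[0:1]$ or $[1:0]$. These two alternatives say
\[
v_p(\xi)<\min\{0,v_p(\zeta)\}\qquad\text{or}\qquad v_p(\zeta)<\min\{0,v_p(\xi-\tau\zeta)\}.
\]
Since $v_p(\lambda^2\eta)=2$, they are conditions (1) and (2) for each family.
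\end{proof}

\subsection{Remarks}

\subsubsection{}
The limits used in \cite{Park} are related to the eigenvalue $\theta$ of Proposition~\ref{second}. For example, the limit $\Delta$ of \cite[\S4.2]{Park} satisfies equation (4.3) there. The substitution $T=(\lambda(\Lo-1)-\eta\Delta)/(p\Delta)$ turns that equation into
\[
T^3-(\zeta-\eta/p)\,T^2+\delta(\tau\zeta-\xi)\,T-\delta=0.
\]
This is the characteristic equation of $X$ with some smaller terms left out. Likewise, for $D_{[0,\frac12]}$ the entry $\overline{\delta b/a}$ in (b) is the residue of $\big((\Lt+p\lambda)-\eta(\Lo-1)\big)/(p(\Lo-1))$, which is the parameter of the Breuil module in \cite[\S6.1(b)]{Park}.

\subsubsection{}
Proposition 2.5 of \cite{Park} attaches the two inertial types of level $3$ to the two cyclic Breuil modules in the order opposite to Lemma~\ref{simple}. The two types are exchanged by $\bar\rho\mapsto\bar\rho^\vee\otimes\omega^2$, so neither the irreducibility criterion nor the list of possible types is affected. Our order comes from the Fontaine--Laffaille equations $x_j^p=(-p)^{k_j}x_{j+1}$, which give $x_0^{p^3-1}=(-p)^{k_0p^2+k_1p+k_2}$.

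\end{document}
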